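\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CG}{\mathcal{CG}}
\newcommand{\SDG}{\mathcal{SDG}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\dC}{d_{\mathcal{CG}}}

\begin{document}
\title{Minimal disks and the superconducting disk graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subsurface of the boundary of a $3$-manifold, with empty or
incompressible boundary. We give an elementary proof of Hamenst\"adt's
theorem that the superconducting disk graph of $X$ embeds
quasi-isometrically in the curve graph. We show that sending a curve to a
disk which meets it as few times as possible is a Lipschitz retraction.
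No train tracks are used, and the constants are linear in the Euler
characteristic of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented $3$-manifold and let $X\subset\partial M$ be a
compact connected surface of genus $g$ with $n\geq0$ boundary components.
We assume that $\chi(X)<0$ and that no component of $\partial X$ is
null-homotopic in $M$. The main example is the boundary of a handlebody.
As is tacitly done in \cite{H11}, we take $M$ to be irreducible.
Remark \ref{reducible} shows that the same proof covers arbitrary $M$, and
explains how the definitions have to be read in that case.

A \emph{cap} is a subsurface of $X$ which is either a $2$-cell or a collar
of a component of $\partial X$. A \emph{curve} is a simple closed curve in
$X$ which is \emph{essential}, that is, does not bound a cap. A family of
pairwise disjoint curves contains at most
\[\xi=3g-3+n\leq\tfrac32|\chi(X)|\]
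isotopy classes. The \emph{curve graph} $\CG(X)$ has a vertex for each
isotopy class of curves, and an edge of length one for each pair of classes
with geometric intersection number $\iota=0$. A \emph{disk} is a properly
embedded disk in $M$ whose boundary is a curve. It is determined up to
isotopy by its boundary, and we write $\iota(c,D)$ for
$\iota(c,\partial D)$.

Masur and Minsky showed that the curve graph is hyperbolic \cite{MM99} and
that the boundaries of disks form a quasi-convex subset \cite{MM04}.
However, Masur and Schleimer \cite{MS13} found that the subgraph spanned by
this subset is distorted in general. Hamenst\"adt \cite{H11} removed the
distortion by adding two kinds of edges. Her theorem is the starting point
for the study of the Gromov boundary and the asymptotic dimension of the
disk graph in \cite{H16,H18}.

To state it, call a curve $\gamma$ \emph{diskbusting} if
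$\iota(\gamma,D)>0$ for all disks $D$. A diskbusting curve $\gamma$ is an
\emph{$I$-bundle generator} if $M$ contains an embedded $I$-bundle over a
compact surface $F$ with the following property. The horizontal boundary,
together with the vertical annulus over one component of $\partial F$,
equals $X$ with a collar of $\partial X$ removed, and $\gamma$ is the core
of this annulus.

\begin{defi}[\cite{H11}]
The \emph{superconducting disk graph} $\SDG(X)$ has the isotopy classes of
disks as its vertices. Distinct vertices $D,E$ span an edge of length one if
\begin{enumerate}
\item $\iota(\gamma,D)=\iota(\gamma,E)=0$ for some curve $\gamma$, or
\item $\iota(\gamma,D)=\iota(\gamma,E)=2$ for some $I$-bundle generator
$\gamma$.
\end{enumerate}
\end{defi}

Denote the distances in $\SDG(X)$ and $\CG(X)$ by $\dS$ and $\dC$. We give
a short proof of the main result of \cite{H11}, in the following form.

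\begin{theo}\label{main}
The map $D\mapsto\partial D$ defines a quasi-isometric embedding
$\SDG(X)\to\CG(X)$. More precisely, all disks $D,E$ satisfy
\[\tfrac1{10}\,\dC(\partial D,\partial E)\leq \dS(D,E)\leq
19(\xi+2)\,\dC(\partial D,\partial E).\]
\end{theo}

The constants are linear in $|\chi(X)|$, whereas those in \cite{H11} are
quadratic. The proof in \cite{H11} converts a surgery path of disks into a
splitting sequence of train tracks, and then retracts the curve graph onto
that sequence by an analysis of large subtracks and diagonal extensions.
We retract the curve graph directly onto the set of disks. Assume that this
set is not empty, put
\[m(c)=\min_D\iota(c,D)\]
for a curve $c$, and call $D$ \emph{minimal for $c$} if $\iota(c,D)=m(c)$.
Every disk is minimal for its own boundary, so the upper bound in
Theorem \ref{main} follows at once from

\begin{theo}\label{retraction}
Let $c,c'$ be disjoint curves. If $D$ is minimal for $c$ and $E$ is minimal
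for $c'$, then $\dS(D,E)\leq 19(\xi+2)$.
\end{theo}

The proof is a pigeonhole argument. Call a disk $D$ \emph{short for $c$} if
\[\iota(c,D)\leq 3m(c)+2.\]
The disks which are short for a given curve form a bounded set. We join $D$
to $E$ by a surgery path, and show that each disk on it is short for $c$,
for $c'$, or for a component of one fixed multicurve.

Several ingredients come from earlier work, and we prove all of them below.
The $I$-bundle construction and the count with halves and thirds in
Section \ref{surgery} are adapted from Lemma 2.3 and Proposition 2.4 of
\cite{H11}. The idea of following a chain of subsurfaces along a surgery
path appears in the proof of Theorem 4.2 of that paper. The surgery paths
are due to Masur and Minsky \cite{MM04}. Vokes \cite{V17} used the fact that
they consist of bicorn curves to prove uniform quasi-convexity without train
tracks. Looking for subarcs with three crossings is a device of Przytycki
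and Sisto \cite{PS15}, and disks of least intersection with the boundary of
a subsurface were used in \cite{L12,MS13}. What is new here, to our
knowledge, is Theorem \ref{retraction} and the counting argument which
proves it.

\bigskip
\noindent
{\bf Organization:} Section \ref{surgery} bounds the diameter of the set of
short disks for a curve. Section \ref{arcs} contains two observations about
arcs on a surface. Both theorems are proved in Section \ref{proofs}.

\section{Surgery and short disks}\label{surgery}

In this section we show that a disk which is short for a curve is uniformly
close to every minimal disk for that curve.

Finitely many curves are always placed pairwise in minimal position and
without triple points, by perturbing geodesic representatives. We use the
bigon criterion in the following form \cite[Section 1.2.4]{FM12}.
\begin{itemize}
\item[$(*)$] If two curves are in minimal position, then a lift of one and a
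lift of the other to the universal cover of $X$ meet at most once.
\end{itemize}

Disks $D,E$ are called \emph{disjoint} if
$\iota(\partial D,\partial E)=0$. Then $\dS(D,E)\leq1$, by condition (1)
with $\gamma=\partial D$. If they are not disjoint, we fix transverse
representatives with the given boundaries which meet only in arcs; circles
of intersection are removed by the usual innermost disk argument. We call
these arcs \emph{chords}. A chord cuts each of $D,E$ into two
\emph{half-disks}, and a half-disk is \emph{outer} if it contains no other
chord. Each of $D,E$ has at least two outer half-disks, and it has exactly
two only if all chords are parallel in it.

Suppose that half-disks $A\subset D$ and $B\subset E$ are cut off by the
same chord and meet only in this chord. Then $A\cup B$ is a disk. Indeed,
its boundary is not null-homotopic in $X$ by $(*)$, and it is not parallel
to a component of $\partial X$ because it is null-homotopic in $M$. If $B$
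is outer, then both choices of $A$ are allowed, and $A\cup B$ can be pushed
off $D$. This operation is called \emph{surgery of $D$ along $B$}.

\begin{lemma}\label{halve}
Let $c$ be a curve and let $D$ be a disk.
\begin{enumerate}
\item If $E$ is not disjoint from $D$ and has $r$ outer half-disks, then
there is a disk $D'$ disjoint from $D$ with
$\iota(c,D')\leq\iota(c,D)/2+\iota(c,E)/r$.
\item For each $j\geq0$ there is a disk $D'$ with $\dS(D,D')\leq j$ and
\[\iota(c,D')-m(c)\leq 2^{-j}\bigl(\iota(c,D)-m(c)\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Some outer half-disk $B$ of $E$ meets $c$ at most $\iota(c,E)/r$ times. Its
chord cuts off a half-disk $A$ of $D$ which meets $c$ at most
$\iota(c,D)/2$ times. The disk $D'=A\cup B$ proves (1).

By induction it suffices to prove (2) for $j=1$. Let $E$ be minimal for $c$.
If $E$ is disjoint from $D$, take $D'=E$. Otherwise apply (1), using
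$r\geq2$.
\end{proof}

The next lemma is the only place where $I$-bundles are needed.

\begin{lemma}\label{bundle}
If each of the disks $D,E$ has exactly two outer half-disks, then
$\dS(D,E)\leq5$.
\end{lemma}

\begin{proof}
We may assume that no curve is disjoint from $\partial D\cup\partial E$.
Then the complement in $X$ of a regular neighborhood of
$\partial D\cup\partial E$ consists of caps.

Since the chords are parallel in both disks, each disk can be written as a
square $[0,1]\times I$ in which the chords are fibers $\{t\}\times I$.
A regular neighborhood $N$ of $D\cup E$ is therefore an $I$-bundle. Its base
is the union of two strips which cross once for each chord. The surface
$N\cap X$ consists of the horizontal boundary and of four vertical squares
over the ends of the strips. The rest of the vertical boundary is the
frontier of $N$ in $M$. Its components are rectangles and annuli; there are
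no M\"obius bands since $\partial N$ is orientable.

Let $R$ be such a component. Each circle of $\partial R$ bounds one of the
complementary caps. The cap is a $2$-cell exactly when this circle is
null-homotopic in $M$. So either $R$ is an annulus and both caps are
collars, or $R$ and its caps form a sphere. In the second case the sphere
bounds a ball on the side away from $N$, and we extend the $I$-bundle over
this ball. If $R$ is an annulus, we write the ball as $D^2\times I$ with
$R=\partial D^2\times I$. If $R$ is a rectangle, we write it as
$D^2\times I$ with $R=\sigma\times I$ for an arc
$\sigma\subset\partial D^2$.

The result is an $I$-bundle $J\subset M$ over a compact connected surface
$F$, such that $J\cap X$ is $X$ with a collar of $\partial X$ removed. This
surface consists of the horizontal boundary of $J$ and of the vertical
annuli which contain the four squares. Let $\Gamma$ be the union of the
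cores of these annuli. It meets each of $\partial D,\partial E$ in exactly
two points. We have $2\chi(F)=\chi(X)<0$, and each component of $X-\Gamma$
is homotopy equivalent to a finite cover of $F$. Hence these components
have negative Euler characteristic, and every component of $\Gamma$ is
essential.

If $\Gamma$ is connected and diskbusting, then it is an $I$-bundle
generator. By parity $\iota(\Gamma,D)=\iota(\Gamma,E)=2$, so
$\dS(D,E)\leq1$.

Otherwise $m(\gamma)=0$ for some component $\gamma$ of $\Gamma$. This is
clear if $\Gamma$ is connected. If it is not, then some component $\gamma$
meets $\partial D$ at most once, and we may assume that it does so exactly
once. The band sum of two parallel copies of $D$ along $\gamma$ misses
$\gamma$. Its boundary cuts off a one-holed torus, and it is essential
because $X$ is not a torus and no component of $\partial X$ is
null-homotopic in $M$. Thus $m(\gamma)=0$.

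By Lemma \ref{halve}(2), each of $D,E$ is now within distance two of a disk
which misses $\gamma$. These two disks are at distance at most one.
\end{proof}

The case of a disconnected $\Gamma$ does not appear in
\cite[Lemma 2.3]{H11}. It occurs for vertical disks in $F\times I$ over arcs
which join different components of $\partial F$.

We can now prove the main result of this section.

\begin{proposition}\label{short}
For every curve $c$, the disks which are short for $c$ form a set of
diameter at most $18$ in $\SDG(X)$.
\end{proposition}

\begin{proof}
Write $m=m(c)$, let $E$ be minimal for $c$ and let $D$ be short for $c$. We
show that $\dS(D,E)\leq9$. By Lemma \ref{halve}(2) there is a disk $D'$ with
$\dS(D,D')\leq4$ and $\iota(c,D')\leq m+(m+1)/8$.

If $m=0$, then $D'$ and $E$ both miss $c$, so $\dS(D',E)\leq1$. The same
bound holds if $D'$ and $E$ are disjoint. So assume that they are not
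disjoint and that $m\geq1$, which gives $\iota(c,D')\leq 5m/4$. If $E$ or
$D'$ had three or more outer half-disks, then Lemma \ref{halve}(1) would
give a disk which meets $c$ at most
\[\frac{5m}8+\frac m3<m\qquad\text{or}\qquad\frac m2+\frac{5m}{12}<m\]
times, respectively. This is impossible, so $\dS(D',E)\leq5$ by
Lemma \ref{bundle}.
\end{proof}

\section{Arcs and essential curves}\label{arcs}

This section concerns only the surface $X$. Its two lemmas will be used to
produce curves from intersecting arcs.

\begin{lemma}\label{three}
Let $u,v$ be compact subarcs of two curves in minimal position. If $u\cap v$
contains three points, then $u\cup v$ is not contained in a cap.
\end{lemma}

\begin{proof}
By $(*)$, the union is not contained in a $2$-cell. This completes the proof
if $X$ is closed.

Suppose that $u\cup v$ lies in a collar $U$. Give the interior of $X$ a
complete hyperbolic metric of finite area. Identify its universal cover with
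the upper half-plane so that some component $\tilde U$ of the preimage of
$U$ has stabilizer generated by $T(z)=z+1$. Lift $u,v$ to $\tilde U$, and
extend these lifts to lifts $\ell,\ell'$ of the two curves. The endpoints of
$\ell$ and $\ell'$ are four distinct real numbers. As $\ell$ does not cross
$T\ell$, the open interval $W$ between its endpoints has length at most one.

By $(*)$, the three points of $u\cap v$ give three different translates
$T^i\ell'$, each of which crosses $\ell$ exactly once. Each of them has an
endpoint in $W$. Two of these three points are translates of the same
endpoint of $\ell'$, so they differ by a nonzero integer. This is a
contradiction.
\end{proof}

\begin{lemma}\label{boundary}
Let $G,H$ be disjoint finite connected graphs in the interior of $X$,
neither of which is contained in a cap. If $N$ is a regular neighborhood of
$G$ which misses $H$, then some component of $\partial N$ is essential.
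\end{lemma}

\begin{proof}
Otherwise each component of $\partial N$ bounds a cap. None of these caps
contains $N$, so they are the complementary components of $N$. Then one of
them contains $H$, a contradiction.
\end{proof}

\section{Retracting the curve graph onto the disks}\label{proofs}

In this section we prove the theorems from the introduction. We begin with
the nested surgery paths of \cite[Proposition 2.1]{MM04}, in the form used
in \cite{V17}.

\begin{lemma}\label{nested}
Let $D,E$ be disks which are not disjoint, with boundaries $a,b$. There is a
sequence of disks $D=D_0,D_1,\dots,D_k,D_{k+1}=E$ in which consecutive
disks are disjoint, and which has the following property. For
$1\leq s\leq k$, the curve $\partial D_s$ is the union of arcs
$a_s\subset a$ and $b_s\subset b$ which meet only in their endpoints, and
$a_1\supset a_2\supset\dots\supset a_k$.
\end{lemma}

\begin{proof}
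We construct $D_s=A_s\cup B_s$ from half-disks $A_s\subset D$ and
$B_s\subset E$ which meet only in their common chord $e_s$. Start with
$A_0=D_0=D$. At stage $s$, call a chord \emph{live} if it lies in $A_s$ and
is not $e_s$. At stage $0$ all chords are live. If $s\geq1$, push $B_s$ off
$E$ to the side from which $A_s$ approaches $e_s$. After this small isotopy,
$D_s$ meets $E$ exactly in the live chords.

If no chord is live, put $k=s$. Otherwise choose a live chord $e_{s+1}$
which cuts off a half-disk $B_{s+1}\subset E$ containing no other live
chord. Let $A_{s+1}\subset A_s$ be a half-disk of $D$ cut off by $e_{s+1}$.
All chords in $A_{s+1}$ are live, so $A_{s+1}\cap B_{s+1}=e_{s+1}$ and
$D_{s+1}=A_{s+1}\cup B_{s+1}$ is a disk. It is obtained from the isotoped
copy of $D_s$ by surgery along $B_{s+1}$, and so it can be pushed off that
copy. The number of live chords decreases, hence the process stops. Put
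$a_s=A_s\cap X$ and $b_s=B_s\cap X$.
\end{proof}

We are ready for the main argument.

\begin{proof}[Proof of Theorem \ref{retraction}]
We may assume that $D,E$ are not disjoint. Place $a=\partial D$,
$b=\partial E$, $c$ and $c'$ pairwise in minimal position without triple
points. Then
\[|a\cap c|=m(c),\qquad |b\cap c'|=m(c'),\qquad c\cap c'=\emptyset.\]
Let $(D_s)$ be the path from Lemma \ref{nested}. We claim that there is a
family of at most $\xi+2$ curves such that every $D_s$ is short for one of
them.

The family will contain $c$ and $c'$. Suppose that some $D_s$ is short for
neither of these, and let $p$ be the smallest and $q$ the largest such
index. Then $1\leq p\leq q\leq k$.

The curve $\partial D_p=a_p\cup b_p$ meets $c$ at least $3m(c)+3$ times, and
$a_p$ accounts for at most $m(c)$ of these points. So $b_p$ meets $c$ at
least $2m(c)+3$ times. Since $c-a$ has $\max\{m(c),1\}$ components, there is
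a compact arc $v\subset c-a$ which meets $b_p$ three times. In the same way,
$a_q$ meets $c'$ at least $2m(c')+3$ times, and there is a compact arc
$u\subset c'-b$ which meets $a_q$ three times.

Let $\beta$ be a compact arc in the interior of $b_p$ which contains
$v\cap b_p$. Put
\[H=\beta\cup v,\qquad G_s=a_s\cup u\quad(p\leq s\leq q).\]
These graphs are connected, and $G_p\supset\dots\supset G_q$. By
Lemma \ref{three}, none of them is contained in a cap. Moreover $G_p$ is
disjoint from $H$, because $v$ misses $a$ and $c'$, the arc $u$ misses $b$,
and $a_p$ misses the interior of $b_p$.

The curve $\partial D_s$ consists of the arc $a_s\subset G_s$ and the arc
$b_s$, which meets $G_s$ only in its endpoints. Hence the boundary of a thin
regular neighborhood $N_s$ of $G_s$ meets $\partial D_s$ in exactly two
points. Choose $N_p,\dots,N_q$ in this order, so that $N_p$ misses $H$ and
$N_{s+1}$ lies in the interior of $N_s$. By Lemma \ref{boundary},
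$\partial N_s$ has an essential component $\gamma_s$. Since
$\iota(\gamma_s,D_s)\leq2$, the disk $D_s$ is short for $\gamma_s$. The
curves $\gamma_s$ are pairwise disjoint, so they represent at most $\xi$
isotopy classes. This proves the claim.

By the claim and Proposition \ref{short}, the vertices of the path $(D_s)$
are covered by at most $\xi+2$ sets of diameter at most $18$. Starting from
$D_0$, jump to the last vertex of the path in a set which contains the
current vertex. Unless this is the endpoint, advance one step along the
path, and repeat. Each round covers distance at most $19$, and no set is
used twice. Therefore $\dS(D,E)\leq19(\xi+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\xi\leq1$, then disjoint curves are isotopic. By Lemma \ref{nested}
there is at most one disk, and there is nothing to prove. So let $\xi\geq2$.

Any two curves satisfy $\dC(c,c')\leq2\iota(c,c')+1$
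\cite[Lemma 2.1]{MM99}. The boundaries of two adjacent disks both meet some
curve at most twice, so their distance is at most $10$. This is the lower
bound.

For the upper bound, let $\partial D=c_0,c_1,\dots,c_d=\partial E$ be a
geodesic in $\CG(X)$. Choose a minimal disk $E_j$ for each $c_j$, with
$E_0=D$ and $E_d=E$. Theorem \ref{retraction} gives
$\dS(E_j,E_{j+1})\leq19(\xi+2)$ for all $j<d$, and the result follows.
\end{proof}

\begin{remark}\label{reducible}
Irreducibility of $M$ was used only to identify disks with their boundaries
and to fill the spheres in the proof of Lemma \ref{bundle}. For arbitrary
$M$, identify disks with isotopic boundaries. Such disks are adjacent and
have the same neighbors, so this changes distances by at most one. In the
definition of an $I$-bundle generator, allow finitely many open balls to be
removed from the interior of the $I$-bundle before it is embedded; for
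irreducible $M$ this gives the same notion. In Lemma \ref{bundle}, attach a
collar of each sphere in place of a ball. All statements and proofs then
hold unchanged.

A convention of this kind cannot be avoided. Let $F$ be an orientable
surface of genus two with one boundary component, let $V=F\times I$, and let
$M=V\#(S^1\times S^2)$ and $X=\partial V$. The same curves bound disks in
$M$ and in $V$. But $M$ is not a handlebody, so no unpunctured $I$-bundle in
$M$ has boundary $X$, and only edges of type (1) would remain. For these
edges the disks which meet $\partial F\times\{1/2\}$ twice form a set of
infinite diameter \cite[Theorem 1 and Section 4]{H16}, although their
boundaries form a bounded subset of $\CG(X)$.
\end{remark}

\end{document}
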